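\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Highest-weight vectors and companion matrices]
{Highest-weight vectors for the adjoint action of $\GL_n$ and companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\GL_n$ act by conjugation on the algebra $k[\g]$ of polynomial
functions on $\g=\gl_n$, where $k$ is algebraically closed of any
characteristic. For the weights $\chi$ with $\chi_2\le0$ or $\chi_{n-1}\ge0$,
Tange found two explicit bases of the $k[\g]^G$-module of highest weight
vectors of weight $\chi$. We give a short elementary proof of his theorem by
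evaluating highest weight vectors on conjugates of companion matrices. The
proof makes no use of the nilpotent cone, Kostant's theorem, good filtrations
or dimension counts.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and let $G=\GL_n$ act on $\g=\gl_n$
by conjugation. The highest weight vectors of a given weight $\chi$ in $k[\g]$
form a module $k[\g]^U_\chi$ over the invariant algebra $k[\g]^G$. When
$\chi_2\le0$ or $\chi_{n-1}\ge0$, Tange \cite[Thm.~2]{T2} gave two bases of
this module, both labelled by semi-standard tableaux. One is built from the
derivatives of the fundamental invariants and the other from matrix powers.
This is the main result of \cite{T2}. We restate it as
Theorem~\ref{thm.basis} and prove it, for both bases and in every
characteristic, using only linear algebra and elementary properties of
polynomials.

We first describe the earlier arguments. In \cite{T2}, which extends
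\cite{T1}, the problem is moved to the nilpotent cone by means of the graded
Nakayama Lemma and the freeness of $k[\g]^U_\chi$. Identities of
Cayley--Hamilton type show that the two families agree there up to sign, and a
birational morphism to a matrix space reduces their independence to the
standard basis theorem \cite[Thm.~3.3]{DEP}. Spanning comes from a dimension
count, which needs Kostant's multiplicity theorem \cite{Kos}, its analogue in
prime characteristic, and a tableau formula for the dimension of a zero weight
space. Spanning can also be obtained from the later method of transmutation
\cite[Thm.~1]{T3}. That method gives spanning sets for all weights, see
\cite{T3,DT}, but it rests on the theory of good filtrations and on Donkin's
description of the invariants of quivers.

Our proof stays on $\g$. A generic matrix is conjugate to a companion matrix
under the stabiliser of the first basis vector. So a function that is
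invariant under the unitriangular group is determined by its pull-back to
$k^n\times\GL_{n-1}$. The pull-back embeds $k[\g]^U_\chi$ in a free module,
and it sends the proposed basis to a basis of that whole module. Independence
and spanning therefore follow together. The two bases belong to the two usual
forms of the companion matrix, so they never have to be compared.

The reduction to companion matrices is classical. Its nilpotent case underlies
\cite[Lem.~1]{T2}, and the idea of viewing the basis elements as pull-backs of
products of minors is taken from that paper. Elmer \cite{E} uses the same
reduction to find the semi-invariants of a matrix and a covector. In our
setting these correspond to the weights with $\chi_2=\cdots=\chi_n$, for which
the module has rank one. What we add is that the reduction gives all of
Tange's theorem directly.

Section~\ref{s.prelim} fixes the notation. Section~\ref{s.minors} contains the
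case of the standard basis theorem that we need. It is classical and is quoted
in \cite{T2}, but we include a short proof so that the argument is complete.
The theorem is proved in Section~\ref{s.semi}.

\section{Preliminaries}\label{s.prelim}

We assume $n\ge2$ and put $m=n-1$. Let $B_n$ be the group of upper triangular
matrices in $G=\GL_n$, let $U$ be its unitriangular subgroup, and let
$e_1,\ldots,e_n$ be the standard basis of $k^n$. For $\chi\in\mathbb Z^n$ and
$b\in B_n$ put $\chi(b)=\prod_ib_{ii}^{\chi_i}$. Then
\[
k[\g]^U_\chi=\{f\in k[\g]\mid f(bAb^{-1})=\chi(b)^{-1}f(A)
\text{ for all }b\in B_n,\ A\in\g\}.
\]
We write $s_j(A)$ for the sum of the principal $j\times j$ minors of $A$, so
that $\det(tI-A)=t^n+\sum_{j=1}^n(-1)^js_j(A)t^{n-j}$. The derivative with
respect to the $(i,j)$ entry is $\partial_{ij}$, and $A'$ is the transpose of
$A$.

Throughout, $\lambda=(\lambda_1\ge\cdots\ge\lambda_m\ge0)$ is a partition of
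$r$. We put
\[
[(r),\lambda]=(r,-\lambda_m,\ldots,-\lambda_1)\quad\text{and}\quad
[\lambda,(r)]=(\lambda_1,\ldots,\lambda_m,-r).
\]
These are the weakly decreasing $\chi\in\mathbb Z^n$ with sum zero that
satisfy $\chi_2\le0$, respectively $\chi_{n-1}\ge0$. A \emph{tableau} of shape
$\lambda$ is a left-justified array with $\lambda_i$ entries in row $i$, all
taken from $\{1,\ldots,m\}$. It is \emph{semi-standard} if its rows increase
weakly and its columns increase strictly. The set of semi-standard tableaux of
shape $\lambda$ is denoted by $\mathcal T_\lambda$.

\section{Products of minors}\label{s.minors}

Let $Y$ be an $m\times m$ matrix. For a column with entries $t_1<\cdots<t_l$,
take the minor of $Y$ on the last $l$ rows and the columns $t_1,\ldots,t_l$.
For $T\in\mathcal T_\lambda$ let $\Delta_T(Y)$ be the product of these minors
over the columns of $T$. Put
\[
M_\lambda=\{F\in k[\GL_m]\mid
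F(bY)=b_{11}^{\lambda_m}\cdots b_{mm}^{\lambda_1}F(Y)
\text{ for all }b\in B_m,\ Y\in\GL_m\}.
\]
Here $F$ may have a power of $\det$ as denominator. An element of $B_m$ acts
on the last $l$ rows of $Y$ through its lower right $l\times l$ block, so
$\Delta_T\in M_\lambda$.

We will show that the $\Delta_T$ form a basis of $M_\lambda$; compare
\cite[Thm.~3.3]{DEP}. Leading monomials are a familiar tool for such
statements, see \cite[Ch.~14]{MS} and \cite[Sect.~5]{HK}. The lemma below is
the well-known fact that highest weights for $\GL_2$ are dominant.

\begin{lem}\label{lem.dom}
Let $E(x,z)$ be a nonzero polynomial in two vectors of the same length,
homogeneous of degree $p$ in $x$ and of degree $q$ in $z$. If
$E(x,z+tx)=E(x,z)$ for all $t\in k$, then $q\le p$.
\end{lem}

\begin{proof}
For $t\ne0$, subtracting $t^{-1}$ times the first argument from the second
gives $E(x+tz,z)=E(x+tz,-t^{-1}x)$. Hence $(-t)^qE(x+tz,z)=E(x+tz,x)$ as
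polynomials in $x,z,t$. The left side is a nonzero multiple of $t^q$, and the
right side has degree at most $p$ in $t$.
\end{proof}

\begin{prop}\label{prop.minors}
The $\Delta_T$, $T\in\mathcal T_\lambda$, form a $k$-basis of $M_\lambda$.
\end{prop}

\begin{proof}
In this proof the rows of $Y$ are numbered \emph{from the bottom up}, and
$y_{ij}$ is the entry in row $i$ and column $j$. Order the monomials
lexicographically, with $y_{ij}>y_{pq}$ if $j>q$, or if $j=q$ and $i>p$. The
minor attached to $t_1<\cdots<t_l$ has leading monomial
$y_{1t_1}\cdots y_{lt_l}$. So the leading monomial of $\Delta_T$ is
$\prod y_{ij}^{a_{ij}}$, where $a_{ij}$ is the number of $j$'s in row $i$ of
$T$. These numbers determine $T$, so the $\Delta_T$ are independent.

Next let $F\in M_\lambda$ be a nonzero polynomial with leading monomial
$\prod y_{ij}^{a_{ij}}$. We claim that this is also the leading monomial of
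some $\Delta_T$. Since $M_\lambda$ is stable under scaling the columns of $Y$,
we may assume that $F$ is homogeneous in each column. It is homogeneous of
degree $\lambda_i$ in row $i$. So there is a tableau $T$ of shape $\lambda$
with weakly increasing rows in which $j$ occurs $a_{ij}$ times in row $i$. Its
columns increase strictly provided that
\begin{equation}\label{eq.ss}
a_{i+1,1}+\cdots+a_{i+1,j}\le a_{i1}+\cdots+a_{i,j-1}
\qquad(1\le i<m,\ 1\le j\le m).
\end{equation}

Fix $i$ and $j$, and put $x=(y_{i1},\ldots,y_{ij})$ and
$z=(y_{i+1,1},\ldots,y_{i+1,j})$. The substitution $\tau_t$ that adds $t$
times row $i$ to row $i+1$ fixes $F$. Let $F_1$ be the leading coefficient of
$F$ as a polynomial in the variables of the columns $>j$. Since $\tau_t$
changes each monomial in these variables only by smaller ones, it fixes $F_1$.
Now view $F_1$ as a polynomial over $k[x,z]$, and let $E(x,z)$ be the
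coefficient of $\prod_{p\ne i,i+1,\ q\le j}y_{pq}^{a_{pq}}$. Then $\tau_t$
fixes $E$, because it fixes the variables in the rows $p\ne i,i+1$. Moreover,
$E$ is homogeneous in each row and column, and its leading monomial is
$\prod_{q\le j}x_q^{a_{iq}}z_q^{a_{i+1,q}}$. Thus every monomial of $E$ has
degree $a_{ij}+a_{i+1,j}$ in $(x_j,z_j)$, and degree at most $a_{i+1,j}$ in
the largest variable $z_j$. So $x_j^{a_{ij}}$ divides $E$.
Lemma~\ref{lem.dom}, applied to $E/x_j^{a_{ij}}$, gives \eqref{eq.ss} and
proves the claim. By induction on the leading monomial, every polynomial in
$M_\lambda$ is a linear combination of the $\Delta_T$.

Finally, let $F\in M_\lambda$ be arbitrary. For large $N$ the function
$\det^N\!\cdot F$ is a polynomial in $M_\mu$, where
$\mu=(\lambda_1+N,\ldots,\lambda_m+N)$. So it is a combination of the
$\Delta_S$, $S\in\mathcal T_\mu$. The first $N$ columns of such an $S$ have
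length $m$, so each of them reads $1,\ldots,m$. Hence
$\Delta_S=\det^N\!\cdot\Delta_T$ with $T\in\mathcal T_\lambda$, and we can
cancel $\det^N$.
\end{proof}

\section{Semi-invariants}\label{s.semi}

We recall the four families of functions on $\g$ from \cite{T2}. For a single
column $T$ with entries $t_1<\cdots<t_l$ they are
\begin{align*}
u_T&=\det\big(\partial_{1i}s_{t_j+1}\big),&
\tilde u_T(A)&=\det\big((A^{t_j}e_1)_i\big)&&(n-l<i\le n,\ 1\le j\le l),\\
v_T&=\det\big(\partial_{in}s_{t_j+1}\big),&
\tilde v_T(A)&=\det\big(((A')^{t_j}e_n)_i\big)&&(1\le i,j\le l).
\end{align*}
For $T\in\mathcal T_\lambda$ one takes the product over the columns of $T$.
Define the $n\times n$ matrices
\[
K(A)=\big(\partial_{1i}s_j(A)\big)_{1\le i,j\le n}\quad\text{and}\quad
\tilde K(A)=(e_1\,|\,Ae_1\,|\cdots|\,A^{n-1}e_1).
\]
If $X^\circ$ denotes the matrix $X$ with its first row and column removed,
then
\begin{equation}\label{eq.u}
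u_T(A)=\Delta_T\big(K(A)^\circ\big)\quad\text{and}\quad
\tilde u_T(A)=\Delta_T\big(\tilde K(A)^\circ\big).
\end{equation}
To $c\in k^n$ we attach the two companion matrices
\[
C(c)=\begin{bmatrix}
c_1&\cdots&c_{n-1}&c_n\\
-1&&&0\\
&\ddots&&\vdots\\
&&-1&0
\end{bmatrix},\qquad
\tilde C(c)=\begin{bmatrix}
0&\cdots&0&(-1)^{n-1}c_n\\
1&&&\vdots\\
&\ddots&&-c_2\\
&&1&c_1
\end{bmatrix}.
\]
For $Y\in\GL_m$ put
$\hat Y=\left[\begin{smallmatrix}1&0\\0&Y\end{smallmatrix}\right]\in G$, and
define
\[
\sigma:k^n\times\GL_m\to\g,\qquad\sigma(c,Y)=\hat Y\,C(c)\,\hat Y^{-1}.
\]
Define $\tilde\sigma$ in the same way from $\tilde C$.

\begin{lem}\label{lem.comp}
The following hold for $K,C,\sigma$, and also for
$\tilde K,\tilde C,\tilde\sigma$.
\begin{enumerate}[{\rm(i)}]
\item $K(gAg^{-1})=g_{11}^{-1}\,gK(A)$ for all $A\in\g$ and all $g\in G$ with
$ge_1\in ke_1$.
\item $s_j(C(c))=c_j$ for $1\le j\le n$, and $K(C(c))=I$.
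\item The pull-back $\sigma^*:f\mapsto f\circ\sigma$ is injective on
$k[\g]^U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The $j$-th column of $\tilde K(A)$ is $A^{j-1}e_1$. That of $K(A)$ is
$D_j(A)e_1$, where $D_j(A)=(\partial_{qp}s_j(A))_{p,q}$ is the gradient of
$s_j$ for the trace form: the differential of $s_j$ at $A$ is
$X\mapsto\tr(D_j(A)X)$. Since $s_j$ and the trace form are invariant, $D_j$
commutes with conjugation, as does $A\mapsto A^{j-1}$. Now use
$g^{-1}e_1=g_{11}^{-1}e_1$.

(ii). The first assertion is the usual formula for the characteristic
polynomial of a companion matrix. As $c$ is the first row of $C(c)$,
differentiating $s_j(C(c))=c_j$ with respect to $c_i$ gives $K(C(c))=I$. As
$\tilde C(c)e_i=e_{i+1}$ for $i<n$, we also have $\tilde K(\tilde C(c))=I$.

(iii). Let $P$ be the stabiliser of $e_1$ in $G$, and let
$\Omega=\{A\in\g\mid\det\tilde K(A)\ne0\}$. Since $\tilde K(C(c))$ is
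triangular with diagonal entries $\pm1$, the open set $\Omega$ contains every
$C(c)$. In particular it is dense. Let $A\in\Omega$ and put $c_j=s_j(A)$. By
the Cayley--Hamilton theorem $A\tilde K(A)=\tilde K(A)\tilde C(c)$, and
$\tilde K(A)\in P$. So $A$ is $P$-conjugate to $\tilde C(c)$. This applies to
$C(c)$ in place of $A$, so $A$ is also $P$-conjugate to $C(c)$. Each $g\in P$
equals $u\hat Y$ with $Y=g^\circ$ and $u\in U$. Hence a $U$-invariant function
that vanishes on the image of $\sigma$, or on that of $\tilde\sigma$, vanishes
on $\Omega$ and is zero.
\end{proof}

\begin{thm}[{Tange \cite[Thm.~2]{T2}}]\label{thm.basis}
Let $\lambda$ be a partition of $r$ with at most $n-1$ nonzero parts.
\begin{enumerate}[{\rm(i)}]
\item Each of the families $(u_T)_{T\in\mathcal T_\lambda}$ and
$(\tilde u_T)_{T\in\mathcal T_\lambda}$ is a basis of
$k[\g]^U_{[(r),\lambda]}$ over $k[\g]^G$.
\item Each of the families $(v_T)_{T\in\mathcal T_\lambda}$ and
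$(\tilde v_T)_{T\in\mathcal T_\lambda}$ is a basis of
$k[\g]^U_{[\lambda,(r)]}$ over $k[\g]^G$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). We treat the $u_T$. For the $\tilde u_T$, replace $K,C,\sigma$ by
$\tilde K,\tilde C,\tilde\sigma$. Put $\chi=[(r),\lambda]$. Since
$\Delta_T\in M_\lambda$ is homogeneous of degree $r$, equation \eqref{eq.u}
and Lemma~\ref{lem.comp}(i) give
\[
u_T(bAb^{-1})=\Delta_T\big(b_{11}^{-1}\,b^\circ K(A)^\circ\big)
=\chi(b)^{-1}u_T(A)\qquad(b\in B_n).
\]
So $u_T\in k[\g]^U_\chi$.

For any $f\in k[\g]^U_\chi$ and $b\in B_m$ we have
\[
f(\sigma(c,bY))=f\big(\hat b\,\sigma(c,Y)\,\hat b^{-1}\big)
=b_{11}^{\lambda_m}\cdots b_{mm}^{\lambda_1}f(\sigma(c,Y)).
\]
Thus the coefficients of $\sigma^*f$, as a polynomial in $c$, lie in
$M_\lambda$. By Lemma~\ref{lem.comp}(iii) we obtain an injective linear map
\begin{equation}\label{eq.emb}
\sigma^*:k[\g]^U_\chi\longrightarrow k[c_1,\ldots,c_n]\otimes M_\lambda.
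\end{equation}
By Lemma~\ref{lem.comp}(i) and (ii) we have $s_j(\sigma(c,Y))=c_j$ and
$K(\sigma(c,Y))=\hat Y$. Therefore
\[
\sigma^*\big(s_1^{\alpha_1}\cdots s_n^{\alpha_n}\,u_T\big)
=c_1^{\alpha_1}\cdots c_n^{\alpha_n}\otimes\Delta_T
\qquad(\alpha\in\mathbb Z_{\ge0}^n,\ T\in\mathcal T_\lambda).
\]
By Proposition~\ref{prop.minors} these images form a $k$-basis of the target
of \eqref{eq.emb}. Since the map is injective, the elements
$s_1^{\alpha_1}\cdots s_n^{\alpha_n}u_T$ form a $k$-basis of $k[\g]^U_\chi$.
So the $u_T$ form a basis over $k[s_1,\ldots,s_n]$. This ring is $k[\g]^G$, as
is well known and also follows from the case $\lambda=0$ just proved.

(ii). As in \cite{T2}, we reflect in the anti-diagonal. Let $A^\dagger=JA'J$,
where $Je_i=e_{n+1-i}$. The involution $\dagger$ reverses products and
preserves the $s_j$. It maps $B_n$ to itself and reverses the order of the
diagonal entries. So $f\mapsto f\circ\dagger$ is a $k[\g]^G$-linear
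isomorphism from $k[\g]^U_{[(r),\lambda]}$ onto $k[\g]^U_{[\lambda,(r)]}$.
Furthermore,
\[
(\partial_{1i}s_j)(A^\dagger)=(\partial_{n+1-i,n}s_j)(A)\quad\text{and}\quad
(A^\dagger)^te_1=J(A')^te_n,
\]
so it sends $u_T$ to $\pm v_T$ and $\tilde u_T$ to $\pm\tilde v_T$.
\end{proof}

\begin{rems}
1.\ The proof computes the coordinates of a given
$f\in k[\g]^U_{[(r),\lambda]}$. Write $f(\sigma(c,Y))=\sum_Tp_T(c)\Delta_T(Y)$
by repeatedly removing the leading monomial in $Y$. Then
$f=\sum_Tp_T(s_1,\ldots,s_n)u_T$.

\noindent 2.\ One can also see where the condition on the weight enters. The
function $d=\det\tilde K$ has weight $(n-1,-1,\ldots,-1)$. If $\chi$ is weakly
decreasing with sum zero and $\chi_2=N>0$, then Theorem~\ref{thm.basis}(i)
applies to $d^Nf$ for each $f\in k[\g]^U_\chi$. This expresses $f$ in terms of
quotients $\tilde u_T/d^N$, which need not be polynomials. For $\chi_2\le0$ no
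denominators remain, by the last step in the proof of
Proposition~\ref{prop.minors}.
\end{rems}

\end{document}
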